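\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,natbib,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rel}{{F/\phi}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\argmin}{\mathop{\rm argmin}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Optimal Acceleration of Preconditioned Gradient Methods\\ under Relative Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a function that is smooth and strongly convex relative to a known reference function, as happens when a server preconditions distributed gradient descent with a subsample. The SPAG method of Hendrikx et al.\ reduces the error by a constant factor with about $\sqrt{\kappa G}$ gradients, where $\kappa$ is the relative condition number. Its gain $G$ is bounded by the condition number $\kappa_\phi$ of the reference function, and by $1+O(\Lambda)$, where $\Lambda$ is a scale-free Lipschitz constant of the Hessian of that function. We give a damped method whose gain, under the same assumptions, is $\min\{\kappa,\kappa_\phi,1+\Lambda^{2/5}\}$. We then prove that no method does better, even a randomized one with full knowledge of the reference function. The two bounds agree up to an absolute constant, including in their dependence on the accuracy.
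\end{abstract}

\section{Introduction}

We consider the composite problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\ \Phi(x)\triangleq F(x)+\psi(x),
\end{equation}
where $F$ is convex and differentiable, $\psi$ is proper, closed and convex, and a minimizer $x_*$ exists. In distributed empirical risk minimization, $F$ is an average over data held by many workers, and each evaluation of $\nabla F$ takes one round of communication. We therefore measure the cost of a method by its number of gradient evaluations.

\subsection{Preconditioning and the Gain}

The server holds a reference function $\phi$ whose curvature resembles that of $F$. In statistical preconditioning \citep{shamir}, $\phi$ is a regularized loss on a subsample. Write $D_g(x,y)=g(x)-g(y)-\nabla g(y)^\top(x-y)$ for the Bregman divergence of $g$, and $\cC$ for the closure of $\dom\psi$.

\begin{assumption}\label{as}
The function $\phi$ is twice continuously differentiable, and for all $x,y\in\cC$,
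\begin{gather*}
\sigma_\rel D_\phi(x,y)\le D_F(x,y)\le L_\rel D_\phi(x,y),\\
\sigma_\phi I\preceq\nabla^2\phi(x)\preceq L_\phi I,\qquad
\|\nabla^2\phi(x)-\nabla^2\phi(y)\|\le M\|x-y\|.
\end{gather*}
Here $\sigma_\rel\ge0$ and $\sigma_\phi>0$. The constants $L_\phi$ and $M$ may be infinite.
\end{assumption}

For a starting point $x_0\in\cC$, let $D_0=D_\phi(x_*,x_0)$ and
\[
\kappa=\frac{L_\rel}{\sigma_\rel},\qquad \kappa_\phi=\frac{L_\phi}{\sigma_\phi},\qquad
\Lambda=\frac{M}{\sigma_\phi}\sqrt{\frac{D_0}{\sigma_\phi}} .
\]
These three numbers do not change when $F$, $\phi$ or the variable is rescaled.

Let $\ell_q(u)=F(q)+\nabla F(q)^\top(u-q)+\psi(u)$. The Bregman proximal gradient method
\begin{equation}\label{eq:bpg}
x_{i+1}=\argmin_u\bigl\{\ell_{x_i}(u)+L_\rel D_\phi(u,x_i)\bigr\}
\end{equation}
needs $O(\kappa)$ gradients to reduce the error by a constant factor \citep{bauschke,lu}. The main theorem of \citet{spag} shows that their accelerated method, SPAG, contracts at the rate $1-1/\sqrt{\kappa G_t}$ at iteration $t$, where the \emph{gain} $G_t$ is found by a search. Their two accompanying lemmas show that the gain
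\[
G_t=\min\{\kappa_\phi,\ 1+Md_t/\sigma_\phi\}
\]
suffices, where $d_t$ is a sum of three distances between iterates. The iterates stay within $\sqrt{2D_0/\sigma_\phi}$ of $x_*$, so the second bound is $1+O(\Lambda)$. The gain tends to $1$ near the solution. Far from it, the guarantee is no better than that of~\eqref{eq:bpg} once $\Lambda$ and $\kappa_\phi$ reach $\kappa$.

One would like to remove the gain altogether and obtain a global $O(\sqrt\kappa\log(1/\epsilon))$ bound. We show that the gain can be lowered by a polynomial factor, but not removed.

\subsection{Contributions and Outline}

We make two contributions, summarized in Table~\ref{tab}.

First, we propose a Damped Preconditioned Accelerated Gradient (DPAG) method whose gain is
\begin{equation}\label{eq:G}
G=\min\bigl\{\kappa,\ \kappa_\phi,\ 1+\Lambda^{2/5}\bigr\}.
\end{equation}
The bound is global, has no extra logarithmic factor, and does not require knowing $D_0$. For example, if $\Lambda=\kappa\le\kappa_\phi$, the cost drops from $\kappa$ to $\kappa^{7/10}$. Acceleration now improves on~\eqref{eq:bpg} up to $\Lambda\approx\kappa^{5/2}$, instead of $\Lambda\approx\kappa$.

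Second, we prove a matching lower bound. The number of gradients needed to reach relative accuracy $\epsilon$ is
\[
\Theta\left(\sqrt\kappa\,\log\frac1\epsilon+\sqrt{\kappa G}\,\min\left\{\log\frac1\epsilon,\ \log\Bigl(2+\frac{\Lambda}{G^{5/2}}\Bigr)\right\}\right).
\]
The lower bound holds for unconstrained problems in polynomial dimension, and for randomized methods that know $\phi$ completely.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
Method & Gradients per constant-factor error reduction\\
\midrule
Bregman proximal gradient & $O(\kappa)$\\
SPAG \citep{spag} & $O\bigl(\sqrt{\kappa\min\{\kappa_\phi,1+\Lambda\}}\bigr)$\\
DPAG (Theorem~\ref{thm:upper}) & $O\bigl(\sqrt{\kappa\min\{\kappa,\kappa_\phi,1+\Lambda^{2/5}\}}\bigr)$\\
Any method (Theorem~\ref{thm:minimax}) & $\Omega\bigl(\sqrt{\kappa\min\{\kappa,\kappa_\phi,1+\Lambda^{2/5}\}}\bigr)$\\
\bottomrule
\end{tabular}
\caption{Worst-case guarantees under Assumption~\ref{as}.}\label{tab}
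\end{table}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:alg} presents DPAG and its rate, and Section~\ref{sec:lower} gives the lower bound. Complete proofs are in the appendix.

\section{Related Work}\label{sec:related}

\citet{hanzely} introduced the triangle scaling gain on which SPAG is built, and \citet{inspag} allowed inexact subproblems under a uniform bound on it. \citet{chen} obtain an accelerated rate under a generalized Cauchy--Schwarz condition. \citet{scieur} and \citet{yamashita} give adaptive methods whose rates depend on the parameters accepted during the run. They bound these parameters through a distortion factor or through conditions on compact sets. We know of no earlier guarantee with a gain sublinear in $\Lambda$.

\citet{dragomir} proved that relative smoothness alone does not allow acceleration. Their reference function is built together with the hard objective, and the method sees it only through an oracle. \citet{aguirre} obtained a lower bound for a fixed and known reference function, the entropy on the simplex. It applies to deterministic methods and is tight up to a logarithmic factor. Neither result determines the complexity in terms of $\kappa_\phi$ or $M$. Our lower bound does, although our reference function is far less natural than the entropy.

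More structure can remove the gain. If $\psi=0$ and $\|\nabla^2F-\nabla^2f\|\le\mu$ for the server's loss $f$, then \citet{kovalev} need $O(\sqrt{1+\mu/\sigma_F}\log(1/\epsilon))$ rounds, where $\sigma_F$ is the strong convexity constant of $F$. \citet{jin} exploit random sampling from a finite sum directly. Neither setting covers Assumption~\ref{as}, which is the setting of the SPAG theorem.

DPAG combines several known devices. Its outer loop uses the extrapolation of \citet{ms}. Restricting subproblems to a ball on which the Hessian is stable is due to \citet{ball}. Shortening a step that moves too far follows \citet{damping} and \citet{ballgame}. The inner loop is an accelerated Bregman method in the style of \citet{auslender}. We add a Bregman term that acts like the Hessian-driven damping of \citet{alvarez}, with the Hessian of $\phi$ in place of that of the objective. This term is what lowers the exponent. The lower bound uses the chain of \citet{nesterov}, the random rotations and flat regions of \citet{woodworth}, and, as in \citet{aguirre}, coordinates whose location is hidden from the method.

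\section{The DPAG Algorithm}\label{sec:alg}

By rescaling $\phi$ and $\Phi$, we assume in the description of the method that $\sigma_\phi=L_\rel=1$. Algorithm~\ref{alg} takes a target $\bar A\ge1$ and searches by doubling for a damping parameter $k$, which plays the role of the gain. For each $k$ it uses a radius $r_k\in[0,\infty]$ such that, for $x,x'\in\cC$,
\begin{equation}\label{eq:stable}
\|x-x'\|\le2r_k\quad\Longrightarrow\quad\nabla^2\phi(x)+kI\preceq2\bigl(\nabla^2\phi(x')+kI\bigr).
\end{equation}
By Assumption~\ref{as}, we can and do take $r_k=\infty$ if $k\ge\kappa_\phi$, and $r_k=k/(2M)$ otherwise.

\begin{algorithm}[t]
\caption{DPAG$(x_0,\bar A)$}\label{alg}
\begin{algorithmic}[1]
\FOR{$k=1,2,4,\ldots$}
\STATE Discard all weights. Take $k$ steps of~\eqref{eq:bpg} from $x_0$, giving each query point $q$ the weight $\omega_q=1$
\STATE $x=w=v=x_k$, \ $A=k$
\WHILE{$A<\bar A$, $r_k>0$, and at most $k$ steps have been short for this $k$}
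\STATE $y=(1-\frac1k)x+\frac1kv$, \quad $R(u)=kD_\phi(u,w)+\frac{k^2}{2}\|u-y\|^2$
\STATE $z=\argmin_{\cC}R$, \quad $\cB=\{u\in\cC:\|u-z\|\le r_k\}$
\STATE Compute $\bar x$ and $\ell$ by~\eqref{eq:inner}, and let $w(\lambda)=\argmin_u\{\lambda A\ell(u)+R(u)\}$
\STATE If $w(\frac14)\in\cB$, set $\lambda=\frac14$ (\emph{full step}). Otherwise find $\lambda\in(0,\frac14)$ with $\|w(\lambda)-z\|=r_k$ (\emph{short step})
\STATE Give each query point $q_i$ of~\eqref{eq:inner} the weight $\omega_{q_i}=\lambda A\gamma_i/k$
\STATE $A_+=(1+\frac\lambda k)A$, \ $x_+=x+\frac{\lambda A}{A_+}(\bar x-x)$, \ $w_+=w(\lambda)$, \ $v_+=v+k(w_+-y)$
\STATE $(A,x,w,v)\gets(A_+,x_+,w_+,v_+)$
\ENDWHILE
\STATE If $A\ge\bar A$, return $x$ and $\hat x=\argmin_{u\in\cC}\sum_q\omega_qD_\phi(u,q)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The inner loop in Line~7 takes $N=\lceil\sqrt{8A/k}\,\rceil$ steps from $u_0=\bar x_0=z$. With $\tau_i=\frac2{i+1}$ and $\gamma_i=\frac{2i}{N(N+1)}$, it computes
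\begin{equation}\label{eq:inner}
\begin{aligned}
q_i&=(1-\tau_i)\bar x_{i-1}+\tau_iu_{i-1},\\
u_i&=\argmin_{u\in\cB}\bigl\{\gamma_i\bigl(A\ell_{q_i}(u)+R(u)\bigr)+D_R(u,u_{i-1})\bigr\},\\
\bar x_i&=(1-\tau_i)\bar x_{i-1}+\tau_iu_i .
\end{aligned}
\end{equation}
It returns $\bar x=\bar x_N$ and the lower model $\ell=\sum_i\gamma_i\ell_{q_i}\le\Phi$. The values $F(q_i)$ only add constants, so the method uses gradients alone. The first lemma compares $\bar x$ with the model on the ball.

\begin{lemma}\label{lem:inner}
For all $u\in\cB$, we have $A\Phi(\bar x)+R(\bar x)\le A\ell(u)+2R(u)$.
\end{lemma}

The second lemma shows that the outer loop accumulates no error, and that each short step uses up part of a fixed budget.

\begin{lemma}\label{lem:outer}
Fix $k$. After any number of outer steps, $n$ of which are short,
\[
A\bigl(\Phi(x)-\Phi(x_*)\bigr)+\sigma_\rel\sum_q\omega_qD_\phi(x_*,q)+\frac{nk^2r_k^2}{4}\le2D_0,
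\]
where the last term on the left is zero if $n=0$.
\end{lemma}

Thus at most $k$ steps are short as soon as $k^3r_k^2\ge8D_0$. For $r_k=k/(2M)$, this condition reads $k\ge2\Lambda^{2/5}$. Since the run with parameter $k$ costs $O(\sqrt{k\bar A})$ gradients, we obtain our main result.

\begin{theorem}\label{thm:upper}
Suppose Assumption~\ref{as} holds, and let $\bar A\ge1$. Then DPAG returns points $x$ and $\hat x$ with
\[
\Phi(x)-\Phi(x_*)+\sigma_\rel D_\phi(x_*,\hat x)\le\frac{2L_\rel}{\bar A}\,D_\phi(x_*,x_0),
\]
after $O\Bigl(\sqrt{\bar A\,\min\{\bar A,\ \kappa_\phi,\ 1+\Lambda^{2/5}\}}\Bigr)$ gradient evaluations.
\end{theorem}

The proofs are in Appendix~\ref{app:upper}. Theorem~\ref{thm:upper} allows $\sigma_\rel=0$. In that case, running it with $\bar A=1,2,4,\ldots$ gives an error of
\[
O\left(L_\rel D_0\min\left\{\frac1T,\ \frac{\min\{\kappa_\phi,1+\Lambda^{2/5}\}}{T^2}\right\}\right)
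\]
after $T$ gradients. When $\sigma_\rel>0$, a call with $\bar A=8\kappa$ divides $D_\phi(x_*,\cdot)$ by at least $4$, and hence $\Lambda$ by at least $2$. Restarting from $\hat x$ gives the following.

\begin{corollary}\label{cor}
After $J$ successive calls with $\bar A=8\kappa$, we have $\Phi(x)-\Phi(x_*)\le4^{-J}\sigma_\rel D_0$. The total number of gradients is
\[
O\Bigl(\sum_{j=0}^{J-1}\sqrt{\kappa\min\{\kappa,\ \kappa_\phi,\ 1+(2^{-j}\Lambda)^{2/5}\}}\Bigr).
\]
\end{corollary}

\subsection{Implementation for Distributed Optimization}

The workers are contacted only to evaluate $\nabla F$ at the query points. Everything else, including the search for $\lambda$, involves only $\phi$, $\psi$ and gradients already received. Like \citet{spag}, we assume that the server solves its subproblems exactly. The gains observed by SPAG on a given instance can be smaller than~\eqref{eq:G}. Running both methods side by side keeps both guarantees at twice the cost.

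The analysis uses $M$ and $L_\phi$ only through~\eqref{eq:stable}, so other radii can be substituted. Suppose $\phi$ is an $\ell_2$-regularized logistic loss with features of norm at most $B$. Then $\nabla^2\phi(x)\preceq e^{B\|x-x'\|}\nabla^2\phi(x')$, and $r_k=(\log2)/(2B)$ is valid. The condition $k^3r_k^2\ge8D_0$ now gives a gain of order $1+(B^2D_0/\sigma_\phi)^{1/3}$.

\section{Bounding the Gain from Below}\label{sec:lower}

A \emph{method} is given $\phi$, $\psi$, $x_0$ and the constants in Assumption~\ref{as}. It may use randomness and unlimited computation. It accesses $F$ through queries that return $F(x)$ and $\nabla F(x)$ at any point $x$.

\begin{theorem}\label{thm:lower}
There are absolute constants $C,c>0$ with the following property. Let $k,S\ge1$ be integers and $\kappa\ge Ck$. There are a dimension $d\le(8^S\kappa)^C$, a $C^\infty$ function $\phi$ on $\R^d$, and a distribution over $C^\infty$ functions $F$ such that, with $\psi=0$ and $x_0=0$:
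\begin{enumerate}
\item Every $F$ satisfies Assumption~\ref{as} with $L_\rel=\sigma_\phi=1$, $\sigma_\rel=1/\kappa$ and $L_\phi=Ck$, and has $D_0>0$ and $\Lambda\le C8^Sk^{5/2}$.
\item For every method that makes at most $cS\sqrt{\kappa k}$ queries, the output $x$ satisfies $F(x)-F(x_*)\ge64^{-S-1}\sigma_\rel D_0$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch of proof]
The objective pulls on one end of a chain of $2k$ stiff links, which follows a hidden path through a layered network. Each link reveals the next node only after the method has discovered about $\sqrt{\kappa/k}$ hidden directions. The reference function must be stiff wherever any link could be. It achieves this at a cost independent of the number of candidate nodes, by weighting each candidate by its share of the local squared norm. We then connect $S$ such chains at geometrically decreasing scales. Appendix~\ref{app:lower} gives the full proof.
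\end{proof}

Let $T_\epsilon(\kappa,\kappa_\phi,\Lambda)$ be the least number of queries with which one method achieves
\[
\Phi(x)-\Phi(x_*)\le\epsilon\,\sigma_\rel D_0
\]
with probability at least $2/3$, on every instance whose three parameters are at most the given values.

\begin{theorem}\label{thm:minimax}
There are absolute constants $\kappa_0,\epsilon_0>0$ such that, for all $\kappa\ge\kappa_0$, $\epsilon\le\epsilon_0$, $\kappa_\phi\in[1,\infty]$ and $\Lambda\in[0,\infty]$, with $G$ as in~\eqref{eq:G},
\[
T_\epsilon(\kappa,\kappa_\phi,\Lambda)=\Theta\left(\sqrt\kappa\,\log\frac1\epsilon+\sqrt{\kappa G}\,\min\left\{\log\frac1\epsilon,\ \log\Bigl(2+\frac{\Lambda}{G^{5/2}}\Bigr)\right\}\right).
\]
The upper bound is attained by the deterministic method of Corollary~\ref{cor}.
\end{theorem}

Two cases are worth stating. If $\Lambda\le\min\{\kappa,\kappa_\phi\}^{5/2}$, the complexity is
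\[
\Theta\bigl(\sqrt\kappa\,(\Lambda^{1/5}+\log(1/\epsilon))\bigr).
\]
If no Lipschitz bound is imposed on the Hessian, it is
\[
\Theta\bigl(\min\{\kappa,\sqrt{\kappa\kappa_\phi}\}\log(1/\epsilon)\bigr).
\]
In the second case, the better of~\eqref{eq:bpg} and SPAG is already optimal.

\section{Conclusion}

We have determined, up to an absolute constant, how many gradients are needed under the assumptions of SPAG. The optimal gain grows like $\Lambda^{2/5}$ until it reaches $\kappa$ or $\kappa_\phi$. These are worst-case results about gradient evaluations: we have not analyzed inexact subproblems or tested DPAG numerically. It also remains open whether the lower bound can be realized by a reference function that is the empirical loss of a linear model.

\appendix

\section{Convergence Analysis of DPAG}\label{app:upper}

We keep the normalization $\sigma_\phi=L_\rel=1$, and write $D=D_\phi$, $\sigma=\sigma_\rel$ and $\Phi_*=\Phi(x_*)$. We use the standard three-point inequality, which restates first-order optimality. If $g$ is convex, $h$ is differentiable and $u^+$ minimizes $g+h$, then
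\begin{equation}\label{eq:three}
g(u^+)+h(u^+)+D_h(u,u^+)\le g(u)+h(u)\qquad\text{for all }u.
\end{equation}
Constraints are included in $g$. Note that $R\ge0$ on $\cC$, and that $D_R(u,u')=kD(u,u')+\frac{k^2}2\|u-u'\|^2$.

We first check that Line~8 is well defined. Monotonicity of $\partial\ell$ and strong convexity of $R$ give
\[
k^2\|w(\lambda')-w(\lambda)\|\le|\lambda'/\lambda-1|\,\|\nabla R(w(\lambda))\|,
\]
so $w(\cdot)$ is continuous. Since $\ell$ has an affine minorant, comparison with any $u\in\dom\psi$ gives $\limsup_{\lambda\to0}R(w(\lambda))\le R(u)$. Hence $w(\lambda)\to z$ as $\lambda\to0$, and the intermediate value theorem applies.

\subsection{Proof of Lemma~\ref{lem:inner}}

All points in~\eqref{eq:inner} lie in $\cB$. By~\eqref{eq:stable}, the Hessians $\nabla^2R=k(\nabla^2\phi+kI)$ at any two points of $\cB$ are within a factor $2$ of each other. Since $\bar x_i-q_i=\tau_i(u_i-u_{i-1})$, the integral form of the Taylor remainder gives
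\[
D_F(\bar x_i,q_i)\le\frac1kD_R(\bar x_i,q_i)\le\frac{2\tau_i^2}{k}D_R(u_i,u_{i-1}).
\]
Let $U=A\Phi+R$ and $U_i=A\ell_{q_i}+R\le U$. By convexity of $U_i$,
\[
U(\bar x_i)=U_i(\bar x_i)+AD_F(\bar x_i,q_i)\le(1-\tau_i)U(\bar x_{i-1})+\tau_iU_i(u_i)+\frac{2A\tau_i^2}{k}D_R(u_i,u_{i-1}).
\]
The first term on the right is absent for $i=1$. Multiply by $\Sigma_i=\frac{i(i+1)}{N(N+1)}$. We have $\Sigma_i\tau_i=\gamma_i$, $\Sigma_i(1-\tau_i)=\Sigma_{i-1}$ and $2A\Sigma_i\tau_i^2/k\le8A/(kN^2)\le1$. So~\eqref{eq:three} yields, for $u\in\cB$,
\[
\Sigma_iU(\bar x_i)\le\Sigma_{i-1}U(\bar x_{i-1})+\gamma_iU_i(u)+D_R(u,u_{i-1})-D_R(u,u_i).
\]
Summing over $i$ gives $U(\bar x)\le A\ell(u)+R(u)+D_R(u,z)$. Finally, $D_R(u,z)\le R(u)-R(z)\le R(u)$ by~\eqref{eq:three}. \qed

\subsection{Proof of Lemma~\ref{lem:outer}}

We use the potential
\[
\cE=A\bigl(\Phi(x)-\Phi_*\bigr)+(k-1)D(x,w)+D(x_*,w)+\tfrac12\|x_*-v\|^2 .
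\]

\paragraph{Initialization.}
By relative smoothness and~\eqref{eq:three}, the steps~\eqref{eq:bpg} satisfy
\[
\Phi(x_{i+1})\le\ell_{x_i}(u)+D(u,x_i)-D(u,x_{i+1}).
\]
Taking $u=x_i$ shows that $\Phi(x_i)$ is nonincreasing. Taking $u=x_*$, using $\ell_q(x_*)\le\Phi_*-\sigma D(x_*,q)$ and summing gives
\[
k\bigl(\Phi(x_k)-\Phi_*\bigr)+D(x_*,x_k)+\sigma\sum_{i<k}D(x_*,x_i)\le D_0 .
\]
In particular $\frac12\|x_*-x_k\|^2\le D_0$. So $\cE+\sigma\sum_q\omega_qD(x_*,q)\le2D_0$ after Line~3.

\paragraph{One outer step.}
Let $\alpha=1/k$ and $b=\lambda A$. Apply Lemma~\ref{lem:inner} at $w_+\in\cB$, multiply by $\lambda\le1/4$ and add $R(w_+)$. This gives
\[
V\triangleq b\Phi(\bar x)+\lambda R(\bar x)+\tfrac12R(w_+)\le b\ell(w_+)+R(w_+).
\]
The point $w_+$ minimizes $b\ell+R$ without the ball constraint. Hence, for all $u\in\cC$,
\begin{equation}\label{eq:V}
V\le b\ell(u)+R(u)-D_R(u,w_+),
\end{equation}
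where
\[
R(u)-D_R(u,w_+)=k\bigl[D(u,w)-D(u,w_+)\bigr]+\frac{k^2}2\bigl[\|u-y\|^2-\|u-w_+\|^2\bigr].
\]
We average~\eqref{eq:V} at $u=x_*$ and $u=x$, with weights $\alpha$ and $1-\alpha$. The last bracket is affine in $u$. The point $\bar u=\alpha x_*+(1-\alpha)x$ satisfies $\bar u-y=\alpha(x_*-v)$ and $\bar u-w_+=\alpha(x_*-v_+)$. Therefore
\begin{equation}\label{eq:avg}
\begin{aligned}
V\le{}&\alpha b\ell(x_*)+(1-\alpha)b\Phi(x)+(k-1)\bigl[D(x,w)-D(x,w_+)\bigr]\\
&+D(x_*,w)-D(x_*,w_+)+\tfrac12\|x_*-v\|^2-\tfrac12\|x_*-v_+\|^2 .
\end{aligned}
\end{equation}
Next, \eqref{eq:V} at $u=\bar x$ gives $kD(\bar x,w_+)\le D_R(\bar x,w_+)\le R(\bar x)$. The point $x_+$ is a convex combination of $x$ and $\bar x$, with weight $b/A_+\le\lambda$ on $\bar x$. Since $A_+=A+\alpha b$, convexity gives
\begin{align*}
(k-1)D(x_+,w_+)&\le(k-1)D(x,w_+)+\lambda R(\bar x),\\
A_+\Phi(x_+)&\le\bigl(A-(1-\alpha)b\bigr)\Phi(x)+b\Phi(\bar x).
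\end{align*}
Adding these two inequalities to~\eqref{eq:avg}, we obtain
\[
\cE_++\tfrac12R(w_+)+\alpha b\bigl(\Phi_*-\ell(x_*)\bigr)\le\cE .
\]
Here $\alpha b(\Phi_*-\ell(x_*))\ge\sigma\sum_i\omega_{q_i}D(x_*,q_i)$. In a short step we also have $R(w_+)\ge D_R(w_+,z)\ge k^2r_k^2/2$. Summing over the steps proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The weights $\omega_q$ sum to $A$. By~\eqref{eq:three}, $AD(x_*,\hat x)\le\sum_q\omega_qD(x_*,q)$. The error bound then follows from Lemma~\ref{lem:outer} and $A\ge\bar A$.

Consider the cost for one value $k<\bar A$. Since $A\ge k$, an outer step uses $N\le4\sqrt{A/k}$ gradients. A full step multiplies $A$ by $1+\frac1{4k}$, and steps are taken only while $A<\bar A$. So the full steps cost at most
\[
4\sqrt{\bar A/k}\,\sum_{i\ge0}\Bigl(1+\frac1{4k}\Bigr)^{-i/2}\le48\sqrt{k\bar A}.
\]
There are at most $k+1$ short steps, which cost at most $8\sqrt{k\bar A}$. Line~2 costs $k\le\sqrt{k\bar A}$. The first value $k\ge\bar A$, if it is reached, costs $k\le\sqrt{2k\bar A}$.

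The algorithm returns at the latest when $k\ge\bar A$, or $k\ge\kappa_\phi$, or $k\ge2\Lambda^{2/5}$. Indeed, in the second case no step is short. In the third, Lemma~\ref{lem:outer} allows at most $k$ short steps. Summing $O(\sqrt{k\bar A})$ over the powers of two up to this value proves the theorem. \qed

\section{Lower Bounds}\label{app:lower}

The notation of this appendix is independent of Appendix~\ref{app:upper}. The letter $C$ denotes absolute constants that may change from line to line, and $\nabla^2g[H]=H^\top\nabla^2g\,H$.

\subsection{Building blocks}

Let $\chi$ be the convolution of $\tau\mapsto\tau_+$ with an even $C^\infty$ probability density supported on $[-1,1]$. It is convex, equals $0$ on $(-\infty,-1]$ and equals $\tau$ on $[1,\infty)$. Its first three derivatives are bounded, and
\[
\tau_+\le\chi(\tau)\le(\tau+1)_+,\qquad0\le\chi'\le1,\qquad0\le\chi(\tau)-\tau\chi'(\tau)\le1 .
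\]

The blocks are functions of $\xi=(t,a,e_1,\ldots,e_m)\in\R\times\R^p\times\R^m$. We define them as positively homogeneous functions of degree one of $X=(X_0,\xi)$, with $X_0>0$, and then set $X_0=1$. The lemmas concern derivatives in $\xi$, while their proofs differentiate in $X$.

Let $\rho=\|X\|$, and let $H^\perp$ be the component of $H$ orthogonal to $X$. For any such homogeneous function $g$,
\begin{equation}\label{eq:hom}
\nabla^2g[H]=\nabla^2g[H^\perp],\qquad\nabla^2\rho[H]=\frac{\|H^\perp\|^2}{\rho},\qquad\nabla^2\rho[(0,h)]\ge\frac{\|h\|^2}{\rho^3}\quad\text{at }X_0=1 .
\end{equation}

The first block goes into the reference function. Let
\[
g_c=\sqrt{X_0^2+(t-e_c)^2},\qquad\omega_c=\frac{e_c^2}{\rho^2},\qquad\Gamma=10(\rho-X_0)+\sum_{c=1}^m\omega_cg_c .
\]

\begin{lemma}\label{lem:Gamma}
We have $0\le\Gamma(\xi)\le12\|\xi\|$ and $\nabla^2\Gamma\succeq\nabla^2\rho+\sum_c\omega_c\nabla^2g_c$. The second and third derivatives of $\Gamma$ are bounded in operator norm by an absolute constant.
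\end{lemma}

\begin{proof}
The first claim follows from $g_c\le\sqrt2\rho$ and $\sum_c\omega_c\le\|\xi\|/\rho$. For the second, it suffices by~\eqref{eq:hom} to consider $H\perp X$. Write $H_c$ for the entry of $H$ corresponding to $e_c$. Then
\[
\nabla\omega_c^\top H=\frac{2e_cH_c}{\rho^2},\qquad\nabla^2\omega_c[H]\ge-\frac{2e_c^2\|H\|^2}{\rho^4},\qquad|\nabla g_c^\top H|\le\sqrt2\|H\| .
\]
The product rule and the Cauchy--Schwarz inequality give
\[
\sum_c\nabla^2(\omega_cg_c)[H]\ge\sum_c\omega_c\nabla^2g_c[H]-6\sqrt2\,\frac{\|H\|^2}{\rho},
\]
and $6\sqrt2\le9$.

For the last claim, differentiate along a unit vector $h$. For $i\le2$ we have $\sum_c|\partial_h^i(e_c^2)|\le2\rho^{2-i}$, and the third derivative of $e_c^2$ vanishes. Also $|\partial_h^i\rho^{-2}|\le C\rho^{-2-i}$. Hence $\sum_c|\partial_h^i\omega_c|\le C\rho^{-i}$ for $i\le3$. The derivatives of $g_c$ and $\rho$ of orders $1$ to $3$ are bounded, and $g_c\le\sqrt2\rho$. Leibniz's rule concludes the proof.
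\end{proof}

The second block is a \emph{link}. It depends on an index $c$ and on orthonormal vectors $u_1,\ldots,u_N\in\R^p$. Let
\[
\delta=\frac1{100N^2},\qquad z_0=\frac t{\sqrt N},\qquad z_i=u_i^\top a,\qquad\beta(\tau)=\chi(\tau-2)+\chi(-\tau-2),
\]
and define
\begin{gather*}
b_i=\delta X_0\,\beta\Bigl(\frac{z_{i-1}-z_i}{\delta X_0}\Bigr),\qquad
E=\Bigl(\rho^2+100N^2\sum_{i=1}^Nb_i^2\Bigr)^{1/2},\qquad
\Pi=3\rho+E-10t-6X_0,\\
\eta=X_0\,\chi\Bigl(\frac{t-e_c}{X_0}-9\Bigr),\qquad
f=\eta+\rho\,\chi\Bigl(\frac{\Pi-\eta}{\rho}\Bigr).
\end{gather*}
At $X_0=1$ we have $|z_{i-1}-z_i|-2\delta\le b_i\le|z_{i-1}-z_i|$. Both $b_i$ and its gradient vanish when $|z_{i-1}-z_i|\le\delta$.

\begin{lemma}\label{lem:link}
The function $f$ is $C^\infty$ and has the following properties.
\begin{enumerate}
\item[(a)] It is $CN$-Lipschitz, $f\ge(t-e_c-9)_+$, and $0\preceq\nabla^2f\preceq CN^2\nabla^2\Gamma$.
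\item[(b)] It vanishes near every point with $\|\xi\|\le\delta$.
\item[(c)] Near every point with $|e_c|\le1$ and $|z_N|\le\delta$, it equals $\rho\chi(\Pi/\rho)$, which does not depend on $c$.
\item[(d)] It vanishes if $t=e_c\ge1$, $a=tN^{-1/2}\sum_iu_i$, and $e_{c'}=0$ for $c'\ne c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lower bound follows from $f\ge\eta$. The function $E$ is convex, being a Euclidean norm of nonnegative convex functions. The quantities $\beta'$, $\beta-\tau\beta'$ and $(1+\tau^2)\beta\beta''$ are bounded. Hence $\nabla^2(b_i^2)[H]\le C((z_{i-1}(H)-z_i(H))^2+\delta^2H_0^2)$. Moreover,
\begin{equation}\label{eq:z}
\sum_i(z_{i-1}-z_i)^2\le4\|\xi\|^2 .
\end{equation}
So $2E\nabla^2E+2\nabla E\nabla E^\top=\nabla^2(E^2)\preceq CN^2I$. Using $E\ge\rho$ and~\eqref{eq:hom}, we get $\|\nabla\Pi\|\le CN$ and $0\preceq\nabla^2\Pi\preceq CN^2\nabla^2\rho$. Also $\|\nabla\eta\|\le C$.

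Let $\mu=(\Pi-\eta)/\rho$ and $\zeta=\nabla\Pi-\nabla\eta-\mu\nabla\rho$. With $\chi$ and its derivatives evaluated at $\mu$,
\begin{align*}
\nabla f&=(1-\chi')\nabla\eta+\chi'\nabla\Pi+(\chi-\mu\chi')\nabla\rho,\\
\nabla^2f&=(1-\chi')\nabla^2\eta+\chi'\nabla^2\Pi+(\chi-\mu\chi')\nabla^2\rho+\frac{\chi''}{\rho}\zeta\zeta^\top .
\end{align*}
This proves convexity and the Lipschitz bound. Euler's identity gives $\zeta^\top X=0$, and $\|\zeta\|\le CN$ wherever $\chi''(\mu)\ne0$. By~\eqref{eq:hom}, the last three terms of $\nabla^2f$ are therefore at most $CN^2\nabla^2\rho$.

The first term is nonzero only if $8\le t-e_c\le10$ and $\mu<1$. In that case $\eta\le1$, and $\Pi\ge4\rho-10t-6$ gives $3\rho<10e_c+107$. If $\rho\le107$, then $\nabla^2\eta\preceq C\nabla^2\rho$ by~\eqref{eq:hom}. Otherwise $\omega_c\ge1/25$. Since $\nabla^2g_c[(0,h)]=(h_t-h_c)^2/g_c^3$ and $g_c\le11$, we then have $\nabla^2\eta\preceq C\omega_c\nabla^2g_c$. Lemma~\ref{lem:Gamma} covers both cases.

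(b) Near such a point $\eta=0$. By~\eqref{eq:z}, $\Pi+\rho\le5\rho+30N\delta-6<0$, so $\mu<-1$.

(c) If $t-e_c<8$, then $\eta$ vanishes nearby and the claim is clear. Otherwise $\eta\le t-e_c-8\le\rho-7$. By telescoping, $\sum_ib_i\ge|t|/\sqrt N-3N\delta$. Therefore
\[
E\ge10\sqrt N\sum_ib_i\ge10|t|-1,\qquad\Pi\ge3\rho-7 .
\]
It follows that $\Pi\ge\Pi-\eta\ge2\rho$, so both functions equal $\Pi$ nearby.

(d) All the $z_i$ are equal, so $E=\rho\le2t$. Hence $\Pi\le4\rho-10t\le-\rho$, and $\eta=0$.
\end{proof}

\subsection{The hard instances}

\paragraph{Reference function.}
Take a network with $2k$ layers of $m$ nodes, and an edge from each node to every node of the next layer. A vector $y$ of network variables has entries $t_v\in\R$ and $a_v\in\R^p$ for each node $v$, and $e_{vc}\in\R$ for each edge $(v,c)$. The variables \emph{attached} to $v$ are $t_v$, $a_v$, and those of the edges entering or leaving $v$. Let $\xi_v=(t_v,a_v,(e_{vc})_c)$, and define
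\[
\Theta_v=\chi\Bigl(\bigl(1+\textstyle\sum_{v'}e_{v'v}^2\bigr)^{1/2}-t_v-3\Bigr),\qquad
\varphi(y)=\tfrac12\|y\|^2+k\sum_v\bigl(\Gamma(\xi_v)+\Theta_v\bigr).
\]
The function $\Theta_v$ is convex, and its first three derivatives are bounded. It satisfies $\Theta_v\ge e_{v'v}-t_v-3$ for each $v'$. It vanishes near points where the variables attached to $v$ have norm at most $\delta$.

Let $x=(x^1,\ldots,x^S)$ consist of $S$ copies of the network variables, which we call \emph{scales}. Set
\[
y^s=8^sx^s,\qquad\phi(x)=\sum_{s=1}^S64^{-s}\varphi(y^s).
\]
Each coordinate appears in at most two of the terms $\Gamma(\xi_v)$ and $\Theta_v$. By Lemma~\ref{lem:Gamma},
\begin{equation}\label{eq:phi}
I\preceq\nabla^2\phi\preceq CkI,\qquad M\le C8^Sk .
\end{equation}
Also $\phi\ge0=\phi(0)$, so $D_\phi(x,0)=\phi(x)$.

\paragraph{Hidden part.}
For each scale, choose a uniformly random node $v_j$ in each layer $j$. For each $j<2k$, choose a uniformly random orthonormal frame $u_1,\ldots,u_N$. All choices are independent, and we omit their index $s$. Let $f_j$ be the link with the $j$-th frame and $c=v_{j+1}$, and set
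\[
\cL_s(y)=\sum_{j<2k}\bigl(f_j(\xi_{v_j})+\Theta_{v_{j+1}}\bigr),\qquad o_s(y)=\frac1k\sum_{j>k}t_{v_j}.
\]
Each summand of $\cL_s$ is nonnegative and at least $t_{v_j}-t_{v_{j+1}}-12$. Telescoping up to each $j>k$ and averaging gives
\begin{equation}\label{eq:chain}
\cL_s(y)\ge t_{v_1}-o_s(y)-24k .
\end{equation}

Let $\sigma=1/\kappa$, $r=200k$ and $J=32\sigma kr$. Put $\Delta_1=4r$, and $\Delta_s=8\,o_{s-1}(y^{s-1})$ for $s\ge2$. Define
\[
P(x)=J\sum_{s=1}^S64^{-s}\left[r\chi\Bigl(\frac{\Delta_s-t_{v_1}(y^s)}{r}-2\Bigr)+\cL_s(y^s)\right].
\]
We call the first term in the bracket the \emph{input term} of scale $s$. The function $P$ is nonnegative and convex, and Lemma~\ref{lem:link}(a) gives
\[
\nabla^2P\preceq C\Bigl(\frac{JN^2}{k}+\frac Jr\Bigr)\nabla^2\phi\preceq\frac{CkN^2}{\kappa}\nabla^2\phi .
\]
We take $N=\lfloor c_0\sqrt{\kappa/k}\rfloor$, with an absolute constant $c_0$ small enough that $\nabla^2P\preceq\frac14\nabla^2\phi$. If the constant in the hypothesis $\kappa\ge Ck$ is large enough, then $N\ge2$ and $\sigma\le\frac12$.

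\paragraph{Large queries.}
We make the objective uninformative far from the origin. Both $P(0)$ and the Lipschitz constant of $P$ are at most $C\kappa^3$, whatever $m$, $p$ and the hidden choices are. Let $\theta>0$ be a small absolute constant, and let $W$ be a sufficiently large fixed power of $\kappa$. Define
\[
Q(x)=\frac\theta2\|x\|^2-2W,\qquad\widetilde P=P+W\chi\Bigl(\frac{Q-P}{W}\Bigr),\qquad F=\sigma\phi+\widetilde P,\qquad\bar R=\sqrt{8W/\theta}.
\]
Then $\widetilde P\ge P$, with equality for $\|x\|\le\bar R/2$. For $\|x\|>\bar R$ we have $Q-P>W$, so $\widetilde P=Q$. Moreover,
\[
\nabla^2\widetilde P=(1-\chi')\nabla^2P+\chi'\theta I+\frac{\chi''}{W}(\theta x-\nabla P)(\theta x-\nabla P)^\top .
\]
The last term vanishes for $\|x\|>\bar R$, and is at most $C\theta I$ elsewhere. For small $\theta$ we get $0\preceq\nabla^2\widetilde P\preceq\frac12\nabla^2\phi$, and hence
\begin{equation}\label{eq:rel}
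\sigma\nabla^2\phi\preceq\nabla^2F\preceq\nabla^2\phi .
\end{equation}

\subsection{Location of the minimizer}

\begin{lemma}\label{lem:min}
The minimizer $x_*$ of $F$ satisfies $D_0\le kr^2$, $\|x_*\|\le\bar R/2$, and $o_s(y_*^s)\ge r/2$ for every $s$.
\end{lemma}

\begin{proof}
Let $x_*$ minimize $\sigma\phi+P$. Then $\sigma\phi(x_*)\le P(0)=2Jr/64=\sigma kr^2$. Thus $\|x_*\|^2\le2kr^2\le\bar R^2/4$ for large $W$. So $x_*$ also minimizes $F$, and $D_0=\phi(x_*)\le kr^2$.

We prove the last claim by induction on $s$. By definition if $s=1$, and by the induction hypothesis otherwise, $\Delta_s\ge4r$ at $x_*$. Fix the other scales at their optimal values. Then $y_*^s$ minimizes
\[
\sigma\varphi(y)+J\Bigl[r\chi\Bigl(\frac{\Delta_s-t_{v_1}}{r}-2\Bigr)+\cL_s(y)\Bigr]+g(o_s(y)).
\]
Here $g$ comes from the input term of scale $s+1$, and is zero if $s=S$. It is $J/8$-Lipschitz.

Let $y^\circ$ have $t_{v_j}=r$ for all $j$, and $e_{v_jv_{j+1}}=r$ and $a_{v_j}=rN^{-1/2}\sum_iu_i$ for $j<2k$. Let its other entries be zero. Every $\Theta_v$ vanishes at $y^\circ$, and so does every link, by Lemma~\ref{lem:link}(d). The bracket therefore equals $\Delta_s-3r$ at $y^\circ$, and $o_s(y^\circ)=r$. By Lemma~\ref{lem:Gamma},
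\[
\varphi(y^\circ)\le3kr^2+42k^2r\le4kr^2,\qquad\text{so}\qquad\sigma\varphi(y^\circ)\le Jr/8 .
\]
Write $o=o_s(y_*^s)$, and suppose $o<r$, since otherwise there is nothing to prove. By~\eqref{eq:chain}, the bracket at $y_*^s$ is at least $\Delta_s-2r-o-r/8$. Optimality gives
\[
J\Bigl(\Delta_s-2r-o-\frac r8\Bigr)\le\frac{Jr}8+J(\Delta_s-3r)+\frac J8(r-o).
\]
Hence $r-o\le2r/7$, and $o\ge r/2$.
\end{proof}

Lemma~\ref{lem:min}, \eqref{eq:phi} and~\eqref{eq:rel} prove the first part of Theorem~\ref{thm:lower}. In particular, $x_*\ne0$ and $\Lambda\le C8^Sk\cdot\sqrt k\,r\le C8^Sk^{5/2}$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $T=SkN$, so that $T-1\ge cS\sqrt{\kappa k}$. Condition on the randomness of the method. We may assume that it makes exactly $T-1$ queries, and we regard its output as query $T$. Index the queries by triples $\tau=(s,j,l)$, with $s\le S$, $j\le k$ and $l\le N$, in lexicographic order.

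Let $\cH_\tau$ consist of all hidden choices of the scales before $s$, together with the following choices of scale $s$:
\begin{itemize}
\item the nodes $v_1,\ldots,v_j$;
\item the frames of $f_1,\ldots,f_{j-1}$;
\item the vectors $u_1,\ldots,u_l$ of the frame of $f_j$.
\end{itemize}
Obtain $P_\tau$ from $P$ as follows. Delete all terms of later scales. In scale $s$, delete $f_{j'}$ and $\Theta_{v_{j'}}$ for $j'>j$, and replace $f_j$ by $\rho\chi(\Pi/\rho)$ with $b_{l+1},\ldots,b_N$ set to zero. Then $P_\tau$ depends only on $\cH_\tau$.

Consider a modified run of the method. Query $q_\tau$ is answered with $P_\tau$ in place of $P$ if $\|q_\tau\|\le\bar R$, and with $\sigma\phi+Q$ otherwise. In this run, $q_\tau$ depends only on the choices revealed before step $\tau$. Call the run \emph{good} if every $q_\tau$ of norm at most $\bar R$ satisfies, in the rescaled variables:
\begin{enumerate}
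\item[(i)] for each hidden node not in $\cH_\tau$, the variables attached to it have norm at most $\delta$;
\item[(ii)] $|u_i^\top a_{v_j}|\le\delta/2$ for the vectors $u_i$, $i\ge l$, of the frame of $f_j$.
\end{enumerate}

A node in (i) is uniform in its layer and independent of $q_\tau$. Distinct nodes of a layer have disjoint attached variables. Given the earlier choices and $v_j$, a vector in (ii) is uniform on the unit sphere of a subspace of dimension at least $p-N$. Take $p=m+N$. By Markov's inequality applied to the squares, each of these conditions fails with probability at most $4\cdot64^S\bar R^2/(\delta^2m)$. There are at most $T(2kS+N)$ conditions. So for some $m$ polynomial in $\kappa$ and $8^S$, the run is good with probability at least $1/2$. The dimension $d$ is then polynomial in $\kappa$ and $8^S$ as well.

In a good run, $P$ and $P_\tau$ have the same value and gradient at each $q_\tau$ of norm at most $\bar R$:
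\begin{itemize}
\item The deleted links and terms $\Theta_v$ vanish near $q_\tau$, by (i) and Lemma~\ref{lem:link}(b).
\item The input term of a later scale $s'$ vanishes near $q_\tau$, since (i) gives $|\Delta_{s'}-t_{v_1}|\le9\delta<r$.
\item Lemma~\ref{lem:link}(c) applies to $f_j$, by (i) and (ii). By (ii), the functions $b_i$ with $i>l$ vanish at $q_\tau$ together with their gradients.
\end{itemize}
Queries of larger norm are also answered correctly. By induction, a good modified run coincides with the true run.

Let $x$ be the output of a good run. If $\|x\|\le\bar R$, then (i) gives $|o_S(8^Sx^S)|\le\delta\le r/4$. Since $o_S$ is a linear form of norm $k^{-1/2}$, Lemma~\ref{lem:min} implies
\[
\|x-x_*\|\ge8^{-S}\sqrt k\,r/4 .
\]
If $\|x\|>\bar R$, the same bound follows from $\|x-x_*\|\ge\bar R/2$. Finally, $F$ is $\sigma$-strongly convex, so
\[
F(x)-F(x_*)\ge\frac{64^{-S}\sigma kr^2}{32}\ge64^{-S-1}\sigma D_0 . \qquad\qed
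\]

\subsection{Proof of Theorem~\ref{thm:minimax}}

\paragraph{Upper bound.}
Apply Corollary~\ref{cor} with $J=\lceil\log_4(1/\epsilon)\rceil$, and let $j_0=\lceil\log_2(2+\Lambda/G^{5/2})\rceil$. Every term of the sum is at most $\sqrt{\kappa G}$. A term with $j\ge j_0$ is at most $\sqrt\kappa+\sqrt{\kappa G}\,2^{-(j-j_0)/5}$. The sum is thus $O(\sqrt\kappa\,J+\sqrt{\kappa G}\min\{J,j_0\})$.

\paragraph{Lower bound, first term.}
Apply Theorem~\ref{thm:lower} with $k=1$, with $\kappa/C$ in place of $\kappa$, and with $S=\max\{1,\lfloor\frac1{20}\log(1/\epsilon)\rfloor\}$. Then $64^{-S-1}>\epsilon$ if $\epsilon_0$ is small enough. The resulting objectives satisfy $(C/\kappa)I\preceq\nabla^2F\preceq CI$. They are therefore instances for the reference function $\frac12\|x\|^2$, with parameters $(\kappa,1,0)$. This change of reference function does not increase $D_0$. Hence $T_\epsilon=\Omega(\sqrt\kappa\log(1/\epsilon))$ for all $\kappa_\phi$ and $\Lambda$.

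\paragraph{Lower bound, second term.}
Let $\nu=\min\{\log(1/\epsilon),\log(2+\Lambda/G^{5/2})\}$, and let $C_1$ be a large absolute constant. If $G\le C_1$, the second term is bounded by a constant times the first. Otherwise, take
\[
k=\lfloor G/C_1\rfloor,\qquad S=\max\{1,\lfloor\nu/20\rfloor\}.
\]
Then $Ck\le\min\{\kappa,\kappa_\phi\}$ and $64^{-S-1}>\epsilon$. Since $2\le G\le1+\Lambda^{2/5}$, we have $\Lambda\ge(G/2)^{5/2}$, and so
\[
8^S\le8\bigl(2+\Lambda/G^{5/2}\bigr)\le104\,\Lambda/G^{5/2}.
\]
For large $C_1$ this gives $C8^Sk^{5/2}\le\Lambda$. The instances of Theorem~\ref{thm:lower} therefore belong to the class, and $T_\epsilon\ge cS\sqrt{\kappa k}=\Omega(\nu\sqrt{\kappa G})$. \qed

\end{document}
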